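\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Convergent correlated expansion for quantum systems \\[2mm]
with highly singular interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bose and Fermi systems with non-integrable interaction potentials are studied. It is known that
the expansion of their Green functions can be rearranged so that each order contains only a
regularized potential and is finite. We prove that the rearranged expansion converges to the exact
result for the singular potential. This holds for any finite number of atoms, at any density and
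positive temperature, and for any repulsive core, including hard spheres. With the regularizing
function taken from two-body scattering, the errors are shown to be not even summable over the
order $k$. Another function is suggested, for which the error decreases as a stretched exponential.
For the Lennard-Jones potential the bound is $\exp(-ck^{1/7})$, and $\exp(-ck^{10/17})$ when the
regularization depends on the order. The required order grows only as a power of the number of
atoms. For the infinite system at small activity, the series of connected diagrams is proved to be
Borel summable and to determine the exact Green function.
\end{abstract}

\noindent
{\it Keywords}: non-integrable potentials, hard spheres, regularizing correlation functions,
convergent expansions, Borel summability

\section{Introduction}

Perturbation theory for quantum statistical systems expresses Green functions through integrals of
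the interaction potential. For real atoms the potential grows at short distance as $r^{-n}$ with
$n>3$, or is modelled by a hard core, so that these integrals do not exist. The traditional remedy
is to sum two-body collisions to all orders \cite{Brueckner,LeeYang}, or to extrapolate in the height
of a finite barrier \cite{Baker}. The classical rigorous results concern expansions in the activity
\cite{Ginibre,Ruelle71,PU}. They are restricted to dilute gases, and each of their terms requires
solving a few-body problem with the singular potential.

A simpler way was proposed by Yukalov \cite{Y16} and developed by Yukalov and Yukalova \cite{YY}.
One introduces a correlation function $g$ vanishing at the singularity, and rewrites the equations
for Green functions in terms of $\Phi=gV$ and $1-g$. The first order then has the Hartree-Fock form,
and the bare potential does not appear in any order. In Ref. \cite{YY}, the function $g$ is built
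from the short-distance solution of the scattering equation.

But finite terms do not yet make a convergent procedure. The Hartree diagram alone comes with the
potentials $\Phi(1-g)^j$, whose sum over $j$ is the bare potential. So the divergence could merely
have moved from the first order to the sum over orders. Do the approximations have a limit, and is it
the exact solution? If so, which function $g$ makes them converge quickly?

To our knowledge, these questions have remained open. Order-dependent regularizations \cite{Pollet}
and deformations of the action \cite{Kim} have been suggested as general means of producing
convergent diagrammatic series, and we use both ideas. These works, however, contain no convergence
theorem for non-integrable potentials. For two particles with a van der Waals potential, convergence
has been shown at a fixed cutoff \cite{Pavon}. Borel summation has been justified for confined Bose
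gases with regular interactions \cite{FKSS} and applied to the unitary Fermi gas \cite{Rossi}.

The present paper solves three problems. First, we prove that the correlated expansion converges to
the exact result for any repulsive core (Theorem 1). Second, we show that the function $g$ of
Ref. \cite{YY} makes the convergence slow (Theorem 2), and we give a regularization whose error
decreases faster than any power of the order (Theorem 3). Third, we pass to the thermodynamic limit,
at any density with an order growing polynomially in the number of atoms, and at small activity
directly for connected diagrams (Theorem 4).

We work in three dimensions and put $\hbar=k_B=1$. The letters $c$ and $C$ denote positive constants
that may change from line to line.

\section{Iterative procedure}

Let $N\ge2$ identical bosons or fermions occupy a cube $\Omega$ with Dirichlet walls. The
Hamiltonian, understood as a sum of quadratic forms, is
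\be
H=\sum_i\Big[-\frac{\nabla_i^2}{2m}+U(\br_i)\Big]+\sum_{i<j}V(r_{ij}) .
\ee
The external field $U$ is bounded. The potential $V$ is bounded from below and may take the value
$+\infty$. Spin would only add finite sums and is omitted.

By a {\it regularization} we mean three bounded functions $V_0,\Phi,g$ of the distance $r$, such
that, for some $0<g_0\le1/2$ and almost all $r$,
\be
\label{reg}
V=V_0+\frac{\Phi}{g}, \qquad 0\le g\le 2-g_0, \qquad \Phi>0 \ \ \text{where} \ \ g<g_0 .
\ee
The set $\{g<g_0\}$ will be called the core. The case of Refs. \cite{Y16,YY} is $V_0=0$ and
$\Phi=gV$. Their function $g$ is admissible whenever its maximum is below $2$. Hard spheres are
included by taking $g=0$ inside the core.

Let us introduce the family of potentials
\be
\label{fam}
V_\xi=\xi V_0+\frac{\xi\,\Phi}{1-\xi(1-g)}=\sum_{j\ge1}\xi^j\Phi_j ,
\ee
where
$$
\Phi_1=V_0+\Phi, \qquad \Phi_j=\Phi\,(1-g)^{j-1}\quad(j\ge2).
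$$
It is bounded for $|\xi|<1$ and equals $V$ at $\xi=1$. The related Hamiltonian is denoted by $H_\xi$.

For $V_0=0$ we have $g_\xi V_\xi=\xi\Phi$, with $g_\xi=1-\xi(1-g)$. Hence the equations of
Refs. \cite{Y16,YY} for the pair $(V_\xi,g_\xi)$ follow from those for $(V,g)$ by the substitutions
$\Phi\to\xi\Phi$ and $1-g\to\xi(1-g)$. The power of $\xi$ thus counts the factors $\Phi$ and $1-g$,
which is the counting indicated in Ref. \cite{Y16}. Unlike these papers, we expand the propagators
as well, since self-consistent series can converge to a wrong branch \cite{Kozik}. We also keep all
terms with $1-g$. Without them one would be solving the problem with the potential $\Phi_1$ instead
of $V$.

The quantities to be calculated are traces over the $N$-atom space,
\be
\label{Q}
Q=\Tr\big[e^{-\tau_1H}O_1\cdots e^{-\tau_lH}O_l\big], \qquad \tau_i>0,\quad\sum_i\tau_i=\beta ,
\ee
where $O_i$ are normally ordered products of field operators at given points. A particular case is
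the partition function $Z=\Tr\,e^{-\beta H}$. The ratios $Q/Z$ are the temperature Green functions
and reduced density matrices of all orders.

Replace $H$ by $H_\xi$ and write the kernel of each exponential by the Feynman-Kac formula
\cite{SimonFK}. This gives
\be
\label{FK}
Q(\xi)=\int e^{-A[V_\xi]}\,d\mu, \qquad A[f]\equiv\int_0^\beta\sum_{i<j}f(r_{ij}(\tau))\,d\tau ,
\ee
with $Q(1)=Q$. Here $\mu$ is a finite signed measure on the atomic paths, which does not depend on
the interaction. It contains the permutations, the walls, and the field $U$. If $P$ is the largest
number of pairs present in (\ref{Q}), then on every path
\be
A\big[\,|V_0|+|\Phi|\,\big]\le a\equiv\beta P\sup(|V_0|+|\Phi|) .
\ee

The Taylor coefficients $e_j$ of $e^{-A[V_\xi]}$ are found by the iteration
\be
e_0=1, \qquad e_j=-\frac1j\sum_{i=1}^j i\,A[\Phi_i]\,e_{j-i} ,
\ee
and the approximation of order $k$ is
\be
\label{Qk}
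Q^{(k)}=\sum_{j=0}^kQ_j=\int S_k\,d\mu, \qquad Q_j=\int e_j\,d\mu, \qquad S_k=\sum_{j=0}^ke_j .
\ee
The term $Q_j$ is the $N$-atom part of the sum of ordinary Feynman diagrams, connected or not, with
ideal-gas propagators and with lines $\Phi_{j_1},\Phi_{j_2},\ldots$ such that $j_1+j_2+\ldots=j$.
In particular, $Q_1$ consists of the Hartree and Fock diagrams with the potential $\Phi_1$.

On a path entering the core, the separate contributions to $S_k$ can grow without bound as
$k\to\infty$. The main point is that they cancel, uniformly in the depth of penetration.

\begin{lemma}
On every path, with $C$ depending only on $g_0$,
\be
\label{L1}
|S_k|\le Ce^{Ca}\quad\text{for all }k, \qquad \lim_{k\to\infty}S_k=e^{-A[V]} ,
\ee
where $e^{-\infty}=0$. If $\delta\equiv8\sqrt{(1+a)/k}\le g_0/2$, then also
\be
\label{L1b}
|S_k|\le Ce^{Ca}\big(e^{-A[W_\delta]}+e^{-k\delta/8}\big), \qquad
W_\delta\equiv\frac{g\,\Phi}{2(g+\delta)^2}\,{\bf 1}_{\{g<g_0\}} .
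\ee
\end{lemma}

The proof is given in Appendix A. As an illustration, take hard spheres with $V_0=0$ and with
$\Phi=K$ in the core. Then $S_k$ is the Laguerre polynomial $L_k(Kt)$ of the total overlap time $t$.
It equals one for $t=0$ and tends to zero for each $t>0$, which restores the excluded volume.

Applying dominated convergence to (\ref{Qk}), we obtain the first result.

\begin{theorem}
For either statistics, any $N$, $\Omega$ and $\beta<\infty$, and any regularization (\ref{reg}), one
has $Q^{(k)}\to Q$ as $k\to\infty$. If $Z>0$, that is, if the atoms fit into the box, then
$Q^{(k)}/Z^{(k)}$ converges to the exact Green function $Q/Z$.
\end{theorem}

For real-time Green functions, the expansion can be used with explicit weights.

\begin{proposition}
Let $V$ be bounded outside each neighbourhood of $r=0$, and let
$Q=\Tr[e^{-\beta H}e^{-it_1H}O_1\cdots e^{-it_lH}O_l]$, where $t_i$ are real and the field operators
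are smeared with square-integrable functions. If $Q_j$ are the Taylor coefficients of $Q(\xi)$, then
$\sum_{j\le k}(1-2k^{-1/3})^jQ_j\to Q$.
\end{proposition}

\begin{proof}
As $\xi\uparrow1$, the second term of (\ref{fam}) increases in the core, and the rest of $V_\xi$
converges uniformly. Increasing closed forms with a densely defined limit converge in the strong
resolvent sense \cite{SimonForms}, so that $e^{-itH_\xi}\to e^{-itH}$ strongly. By the Feynman-Kac
formula and dominated convergence, $e^{-\beta H_\xi/2}$ converges in the Hilbert-Schmidt norm. The
$O_i$ are bounded at a fixed number of atoms. Hence $Q(\xi)\to Q$.

For $|\xi|=1-\eta$ we have $\|H_\xi-H_0\|\le C/\eta$, and therefore $|Q(\xi)|\le Ce^{C/\eta}$. By the
Cauchy inequalities, the terms with $j>k$ contribute to $Q(1-2\eta)$ at most
$C\eta^{-1}e^{C/\eta-k\eta}$. This tends to zero for $\eta=k^{-1/3}$.
\end{proof}

\section{Correlation function}

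The limit does not depend on $g$, but the rate of convergence does. In this section $V$ is bounded
outside each neighbourhood of $r=0$.

Let us start with the choice based on the scattering equation. Suppose that
\be
\label{core}
mV(r)=b^2r^{-n}+o(r^{-n/2-1}) \qquad (r\to0,\quad n>3,\quad b>0),
\ee
as is the case for the Lennard-Jones potential, with $n=12$. Define
\be
f(r)=r^{n/4}\exp\Big(-\frac{2b}{n-2}\,r^{1-n/2}\Big).
\ee
At short distance, the function given by Eq. (45) of Ref. \cite{YY} is asymptotically proportional to
$f^2$. The Lennard-Jones function of Ref. \cite{Y16} is proportional to $f^2/r^6$. Both satisfy
\be
\label{bad}
\int_0^{r_1}\frac{f^2(r)}{g(r)}\;r^{2-n}\,dr=\infty \qquad\text{for every } r_1>0 .
\ee

\begin{theorem}
Consider bosons with a potential (\ref{core}) and a regularization with $V_0=0$ obeying (\ref{bad}).
Then $\sum_k|Z^{(k)}-Z|=\infty$. In particular, the error is not $O(k^{-1-\varepsilon})$ for any
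$\varepsilon>0$.
\end{theorem}

\begin{proof}
For $0<\xi<1$,
$$
\sum_k(Z^{(k)}-Z)\,\xi^k=\frac{Z(\xi)-Z}{1-\xi}, \qquad
\frac{V-V_\xi}{1-\xi}=\frac{V}{1-\xi+\xi g} .
$$
The last expression is bounded from below uniformly in $\xi$ and tends to $V/g$. For bosons $\mu$ is
positive. The inequality $e^x-1\ge x$ and the Fatou lemma give
$$
\liminf_{\xi\uparrow1}\frac{Z(\xi)-Z}{1-\xi}\ \ge\
\beta\,\Tr\Big[e^{-\beta H}\sum_{i<j}\frac{V}{g}(r_{ij})\Big].
$$
Since $V/g$ is bounded from below, it suffices to show that $(V/g)(r_{12})$ has an infinite average in
the ground state $\Psi$, of energy $E_0$. This state is continuous and strictly positive inside the
box wherever no two atoms coincide.

Let $\br=\br_1-\br_2$, and let $X$ consist of the center of this pair and the other positions. The
kinetic energy is $-\nabla_\br^2/m+T_X$. Choose a closed ball $\mathcal X$ and a number $r_1$ so that,
for $X\in\mathcal X$ and $r\le r_1$, the atoms stay away from the walls and all distances except $r$
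are bounded from below. Let $\zeta\ge0$ be the lowest Dirichlet eigenfunction of $T_X$ in
$\mathcal X$. Differentiation gives
$$
\frac{\nabla^2f}{f}=b^2r^{-n}+2b\,r^{-n/2-1}+\frac{n(n+4)}{16r^2} .
$$
By (\ref{core}), after decreasing $r_1$, we have $(H-E_0)f\zeta\le0$ in this region, and the potential
energy there exceeds $E_0$.

Take $C$ such that $f\zeta\le C\Psi$ at $r=r_1$. The maximum principle in the region
$\varepsilon<r<r_1$, $X\in\mathcal X$ yields $f\zeta-C\Psi\le f(\varepsilon)\max\zeta$. Letting
$\varepsilon\to0$, we get $\Psi\ge f\zeta/C$. The average of $V/g$ then diverges by (\ref{bad}).
\end{proof}

Thus a function $g$ that imitates the pair distribution cancels it in the average of $V/g$, and the
non-integrability reappears in the error. This suggests letting $g$ vanish only as fast as is needed
to keep $\Phi$ bounded. For any energy $K>0$, we set
\be
\label{new}
g=\frac{K}{\max(V,K)}, \qquad V_0=\min(V,K), \qquad \Phi=K(1-g) .
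\ee
This is a regularization with $g_0=1/2$, and no scattering problem has to be solved to find it.

One can go further and let $K$ depend on the order, in the spirit of optimized perturbation theory
\cite{Y76,SZJ}. With a fixed energy $K_0>0$, put
\be
K=K_0\Big(\frac kN\Big)^{4n/(3n-2)}, \qquad a_0=\beta P\max(0,-\inf V), \qquad L=a_0+\beta PK .
\ee
The values of $A[V_0]$ lie in the interval $[-a_0,L-a_0]$. On it we use the standard Chebyshev
approximation of $e^{-x}$ (see, e.g., \cite{SV}),
\be
\label{cheb}
\Pi_k(x)=e^{a_0-L/2}\sum_{|j|\le k}I_j\Big(\frac L2\Big)\,T_{|j|}\Big(1-2\,\frac{x+a_0}{L}\Big)
\equiv\sum_{j=0}^kw_{kj}\frac{(-x)^j}{j!} ,
\ee
where $I_j$ are modified Bessel functions. Then $\widetilde Q^{(k)}=\int\Pi_k(A[V_0])\,d\mu$ is
ordinary perturbation theory of order $k$ for the single bounded potential $V_0$, with the $j$-th
order multiplied by the number $w_{kj}$.

\begin{theorem}
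Let $c_1r^{-n}\le V(r)\le c_2r^{-n}$ at small $r$, with $c_1>0$ and $n>2$. For the regularization
(\ref{new}) with a fixed $K$,
\be
\label{rate1}
\frac{|Q^{(k)}-Q|}{Z}\le\exp\Big[CN^2-c\Big(\frac{k}{N^2}\Big)^{\gamma}\Big], \qquad
\gamma=\min\Big\{\frac{n-2}{4n},\frac{2}{n+2}\Big\} ,
\ee
while for the order-dependent regularization,
\be
\label{rate2}
\frac{|\widetilde Q^{(k)}-Q|}{Z}\le\exp\Big[CN^2-c\Big(\frac kN\Big)^{2(n-2)/(3n-2)}\Big] .
\ee
This holds for either statistics. The constants depend on $V$, $m$, $\sup|U|$, $K$ or $K_0$, the
times $\tau_i$, the number of field operators, and the density $N/|\Omega|$, but not on $N$ or $k$.
\end{theorem}

We first collect some bounds. The measure $|\mu|$ is dominated by a mixture, over end points, of
products of unnormalized Brownian bridge measures, one for each atom in each time interval $\tau_i$.
Each bridge has a mass at most $C$. The permutations, the integrations over $\Omega$, and the field
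$U$ give the mixture a total weight at most $(CN)^{CN}\le e^{CN^2}$. Next, placing the atoms in
separated cubes of a fixed size gives a trial state with energy at most $CN^2$. Hence
\be
\label{crude}
\int d|\mu|\le e^{CN^2}, \qquad |Q|\le e^{CN^2}, \qquad Z\ge e^{-CN^2} .
\ee
We also need an estimate of barrier penetration, which is proved in Appendix B.

\begin{lemma}
Fix $\alpha\ge0$. Let $W\ge0$, with $W(r)\ge\kappa r^\alpha$ for $r\le2\ell$, and let $\mathcal E_\ell$
be the set of paths on which some pair comes within the distance $\ell$. Then
\be
\label{L2}
\int_{\mathcal E_\ell}e^{-A[W]}\,d|\mu|\le e^{CN^2}\Big[\exp\big(-c\sqrt\kappa\,\ell^{1+\alpha/2}\big)
+\exp\big(-c\,\kappa^{2/(\alpha+2)}\big)\Big].
\ee
\end{lemma}

\begin{proof}[Proof of Theorem 3]
The number $\delta$ of Lemma 1 lies between $cN/\sqrt k$ and $CN/\sqrt k$. We may assume it to be
small, since otherwise (\ref{rate1}) follows from (\ref{L1}) and (\ref{crude}) by enlarging $C$. Put
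$\ell=(c_2\delta/K)^{1/n}$. Then $g\ge\delta$ for $r\ge\ell$. For $r\le2\ell$ we have
$cr^n\le g\le C\delta$, and so $W_\delta\ge c\,\delta^{-2}r^n$. Also $W_\delta\le V-V_0$, whence
$e^{-A[V]}\le e^{a-A[W_\delta]}$. By (\ref{L1b}) and Lemma 2 with $\alpha=n$, the paths in
$\mathcal E_\ell$ contribute to $Q^{(k)}-Q$ at most
$$
e^{CN^2}\Big[\exp\big(-c\,\delta^{-(n-2)/(2n)}\big)+\exp\big(-c\,\delta^{-4/(n+2)}\big)
+e^{-k\delta/8}\Big].
$$

On the other paths $\delta\le g\le1$, so that $e^{-A[V_\xi]}$ is analytic for $|\xi|<1/(1-\delta)$.
On the circle $|\xi|^{-1}=1-\delta/2$, the function $(\xi^{-1}-1+g)^{-1}$ describes a circle whose
leftmost point is $-(2-\delta/2-g)^{-1}\ge-2$. Hence $|e^{-A[V_\xi]}|\le e^{2a}$ there, and the Cauchy
inequalities give
$$
|S_k-e^{-A[V]}|\le\frac2\delta\,e^{2a-k\delta/2} .
$$
As $\delta\ge k^{-1/2}$, these two bounds and (\ref{crude}) prove (\ref{rate1}).

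We turn to (\ref{rate2}). The sum in (\ref{cheb}), extended over all integers $j$, gives $e^{-x}$.
Moreover, $|T_j|\le1$ on the interval, $I_j\ge0$, and $\sum_jI_j(y)e^{j\theta}=e^{y\cosh\theta}$.
Therefore, for any $\theta\ge0$,
$$
|\Pi_k(x)-e^{-x}|\le2\exp\Big[a_0-k\theta+\frac L2(\cosh\theta-1)\Big].
$$
The choice $\theta=0$ settles the case of bounded $k/N$. For large $k/N$ we have $k\le L\le CN^2K$,
and $\theta=k/L$ gives the bound $2\exp[a_0-k^2/(2L)]$.

It remains to compare $V_0$ with $V$. They coincide for $r\ge\ell=(c_2/K)^{1/n}$, and $V_0\ge cK$ for
$r\le2\ell$. Thus $e^{-A[V_0]}-e^{-A[V]}$ vanishes outside $\mathcal E_\ell$ and lies between $0$ and
$e^{a_0-A[W]}$, where $W=\max(V_0,0)$. Lemma 2 with $\alpha=0$ bounds its integral by
$\exp[CN^2-cK^{(n-2)/(2n)}]$. With our choice of $K$, both $k^2/L$ and $K^{(n-2)/(2n)}$ are at least
$c(k/N)^{2(n-2)/(3n-2)}$.
\end{proof}

For the Lennard-Jones potential, the exponents in (\ref{rate1}) and (\ref{rate2}) are $1/7$ and
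$10/17$. By Theorem 2, the scattering function cannot give even the rate $k^{-1-\varepsilon}$ for
bosons with the same potential.

\section{Thermodynamic limit}

The explicit dependence on $N$ in Theorem 3 allows us to treat dense systems. Let $N\to\infty$ at any
fixed density and temperature, and let
\be
k/N^{4(n-1)/(n-2)}\to\infty .
\ee
Then (\ref{rate2}) and (\ref{crude}) give $\widetilde Z^{(k)}/Z\to1$ and
$\widetilde Q^{(k)}/\widetilde Z^{(k)}-Q/Z\to0$. So the approximants reproduce the free energy per
atom and every existing limit of Green functions, whatever the phase of the system. For the
Lennard-Jones potential it is enough that $k/N^{22/5}\to\infty$.

In practice one usually takes the infinite volume first and works with connected diagrams. We now
justify this order of operations at small activity $z$. Let $U=0$, and let
\be
G_\Omega(\xi)=\frac1{\Xi}\,\Tr\big[z^{\hat N}e^{-(\beta-\tau)H_\xi}\psi(\bx)\,e^{-\tau H_\xi}
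\psi^\dagger(\by)\big] \qquad (0<\tau\le\beta),
\ee
where the trace is over the Fock space and $\Xi=\Tr\,z^{\hat N}e^{-\beta H_\xi}$. Up to the factor
$-z^{\tau/\beta}$, this is the Matsubara Green function.

We assume that the core is bounded, $\Phi\ge0$, both $V_0$ and $\Phi$ are integrable, and $V_0$ is
stable:
\be
\label{stab}
\sum_{1\le i<j\le N}V_0(r_{ij})\ge-BN \qquad\text{for all $N$ and all positions}.
\ee
The regularization (\ref{new}), with $K$ large enough, has these properties for any $V\ge0$ that is
bounded and integrable outside a ball, for instance for hard spheres. It also has them if
$V\ge c_1r^{-n}$ near zero, with $n>3$, and $|V|\le Cr^{-3-\varepsilon}$ at large $r$, as for the
Lennard-Jones potential. Stability then follows by the usual argument \cite{Ruelle}. Divide space into
small cubes of side $\ell$, containing $N_i$ atoms each, and take $K\ge c\ell^{-n}$. The sum in
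(\ref{stab}) is at least $c\ell^{-n}\sum N_i(N_i-1)-C\ell^{-3}\sum N_i^2$, which exceeds $-BN$ when
$\ell$ is small.

\begin{theorem}
Under these assumptions, for either statistics, there is $z_0>0$ such that the following holds for
$0<z<z_0$. As $\Omega\uparrow\mathbb R^3$, the exact function $G_\Omega(1)$ has a limit $G$, and the
sum of connected diagrams of order $j$ in $\xi$ has a limit $G_j$. The series
$\mathcal B(t)=\sum_jG_jt^j/j!$ converges near $t=0$ and continues analytically along the positive
axis, and
\be
\label{borel}
G=\lim_{\xi\uparrow1}\ \frac1\xi\int_0^\infty e^{-t/\xi}\,\mathcal B(t)\,dt .
\ee
\end{theorem}

The proof uses two known results. The first is Ueltschi's complex form \cite{Ueltschi} of the
Procacci-Yuhjtman inequality \cite{PY}. If complex numbers $u_{ij}$ and numbers $\epsilon_i\ge0$
satisfy $\sum_{i<j;\ i,j\in I}\re u_{ij}\ge-\sum_{i\in I}\epsilon_i$ for every set of vertices $I$,
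then that inequality implies
\be
\label{tree}
\Big|\sum_{\mathcal G}\prod_{ij\in\mathcal G}(e^{-u_{ij}}-1)\Big|\le
e^{\sum_i\epsilon_i}\sum_{\mathcal T}\prod_{ij\in\mathcal T}\min(2,|u_{ij}|) ,
\ee
where $\mathcal G$ runs over connected graphs and $\mathcal T$ over trees.

The second is the Nevanlinna-Sokal theorem \cite{Sokal}. Let a function be analytic in the disc
$\mathcal D=\{\re\xi^{-1}>1\}$ and differ there from the first $k$ terms of a power series by at most
$C^{k+1}k!\,|\xi|^k$, for all $k$. Then the Borel transform of the series converges near zero and
continues along the positive axis, and its Laplace integral, as written in (\ref{borel}), equals the
function in $\mathcal D$.

\begin{proof}[Proof of Theorem 4]
In the loop representation \cite{Ginibre}, the numerator of $G_\Omega$ contains one open path
$\omega_0$ and any number of closed loops. Expand their mutual interaction in Mayer graphs. The
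components not connected with $\omega_0$ cancel against $\Xi$, so that, as a formal series,
$G_\Omega=\sum_Mz^MY_M(\xi)$, with
\begin{multline}
Y_M=\sum_{J\ge0}\frac1{J!}\sum_{l_0+\ldots+l_J=M}\frac{(\pm1)^{M-J}}{l_1\cdots l_J}
\int d\mathcal W_{\by\bx}^{\,l_0\beta+\tau}(\omega_0)\\
\times\prod_{i=1}^J\int d\bx_i\,d\mathcal W_{\bx_i\bx_i}^{\,l_i\beta}(\omega_i)\;
e^{-\sum_iu_i}\sum_{\mathcal G}\prod_{ij\in\mathcal G}(e^{-u_{ij}}-1) .
\end{multline}
Here $l_0\ge0$, the other $l_i\ge1$, and $\mathcal W^{\,t}_{\by\bx}$ is the unnormalized bridge measure
of duration $t$, restricted to $\Omega$. The paths consist of $M$ legs of duration $\beta$ and one of
duration $\tau$. The quantities $u_i$ and $u_{ij}$ are the parts of $A[V_\xi]$ within $\omega_i$ and
between $\omega_i$ and $\omega_j$. We claim that, uniformly in $\Omega$,
\be
\label{YM}
|Y_M(\xi)|\le C_1^{M+1} \qquad\text{for}\quad \xi\in\mathcal D\cup\{|\xi|<1/(M+2)\} .
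\ee

In $\mathcal D$ we have $\re V_\xi\ge V_0\,\re\xi$, with $0<\re\xi<1$. In the small disc,
$|V_\xi|\le C/(M+2)$. In both cases $\re V_\xi$ is stable for up to $M+1$ atoms, with a constant $B'$
independent of $M$. So (\ref{tree}) applies with $\epsilon_i$ equal to $\re u_i$ plus $\beta B'$ times
the number of legs of $\omega_i$. The integrand is thus bounded by
$e^{\beta B'(M+1)}\sum_{\mathcal T}\prod\min(2,|u_{ij}|)$.

Choose the unit of length so that the core lies in $r\le1$. For $r>1$, we have
$|V_\xi|\le C(|V_0|+\Phi)$ in both discs. We bound $\min(2,|u_{ij}|)$ by $2$ if two legs of
$\omega_i$ and $\omega_j$ come within unit distance, and otherwise by their interaction through
$C(|V_0|+\Phi)$. This majorant does not depend on $\xi$ or $\Omega$.

Let $d$ be the least number of time intervals into which a leg can be cut so that each piece has a
diameter at most $2$, and let $d_i$ be the sum of these numbers over the legs of $\omega_i$. The
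difference of two legs is covered by $d+d'$ balls of radius $4$. Therefore the integral of the
majorant over the translations of $\omega_j$ is at most $Cd_id_j$. Integrating over the $\bx_i$,
starting from the leaves of the tree, and using the Cayley formula, we get
$$
C^J\sum_{\mathcal T}\prod_{ij\in\mathcal T}d_id_j
=C^J\Big(\prod_id_i\Big)\Big(\sum_id_i\Big)^{J-1}\le C^JJ!\;e^{2\sum_id_i} .
$$

For a free Brownian leg, $d$ has all exponential moments. Indeed, cut the leg each time it has moved a
unit distance from the previous cut. The times between cuts are independent copies of a variable
$T>0$, so that ${\bf P}(d>j)\le e^{\kappa\beta}({\bf E}\,e^{-\kappa T})^j$ for any $\kappa>0$. Hence
the one-leg kernel $\int e^{2d}\,d\mathcal W^{\,t}_{\by\bx}$, with $t=\tau$ or $\beta$, has a bounded
integral over $\bx$. It is also bounded pointwise. To see this, split the leg in halves, apply the
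Schwarz inequality, and note that on each half the bridge measure is at most a constant times the
Wiener measure. By the Markov property, the integral of $e^{2d_i}$ is at most $C$ to the power of the
number of legs. There are $2^M$ choices of $J,l_0,\ldots,l_J$, which proves (\ref{YM}).

By dominated convergence, $Y_M$ has an infinite-volume limit, which is analytic in the domain of
(\ref{YM}) and continuous as $\xi\uparrow1$. Take $z_0=\min\{1/(eC_1),e^{-\beta B}\}$. For
$0<\xi\le1$ and $z<z_0$, the activity series of the numerator and of $\Xi$ converge by stability, so
the formal identity for $G_\Omega$ is an equality. In infinite volume, $G(\xi)=\sum_Mz^MY_M(\xi)$ is
thus analytic in $\mathcal D$ and tends to $G$ as $\xi\uparrow1$.

By (\ref{YM}), the Taylor coefficients of $Y_M$ obey $|Y_{Mj}|\le C_1^{M+1}(M+2)^j$, uniformly in
$\Omega$. So the limits $G_j=\sum_Mz^MY_{Mj}$ exist. For $\xi\in\mathcal D$,
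$$
\Big|Y_M(\xi)-\sum_{j<k}Y_{Mj}\xi^j\Big|\le3\,C_1^{M+1}\big[2(M+2)|\xi|\big]^k .
$$
When $(M+2)|\xi|\le1/2$, this follows by summing the tail of the Taylor series, and otherwise by
bounding each term on the left separately. (Shrinking discs are used in the same way, for example, in
Ref. \cite{BFM}.) Since $(M+2)^k\le k!\,e^{M+2}$, summation over $M$ gives
$$
\Big|G(\xi)-\sum_{j<k}G_j\xi^j\Big|\le C\,2^kk!\,|\xi|^k .
$$
The Nevanlinna-Sokal theorem now yields (\ref{borel}).
\end{proof}

\section{Conclusion}

The correlated expansion of Refs. \cite{Y16,YY} was known to be finite in each order. We have shown
that, when it is written through ideal-gas propagators and the terms with $1-g$ are kept, it converges
to the exact temperature Green functions of a finite system. No small parameter is needed, and the
repulsive core is arbitrary.

For fast convergence, the regularizing function should not imitate the pair distribution. The function
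obtained from the scattering equation gives non-summable errors. The elementary function (\ref{new})
gives stretched-exponential convergence, which is accelerated further by making the cutoff depend on
the order.

The results have the following limits. At arbitrary density, our bounds require the order to grow with
the number of atoms, and the series taken directly in infinite volume is controlled only at small
activity. The temperature is positive throughout. Nothing is asserted about the self-consistent form
of the iteration or about the accuracy of the lowest orders, and the exponents of Theorem 3 are not
claimed to be optimal.

\appendix
\numberwithin{equation}{section}

\section{Appendix. Estimates for partial sums}

Here we prove Lemma 1. Fix a path and put $\xi=1/(1+p)$, so that $V_\xi=V_0/(1+p)+\Phi/(p+g)$.
Separating the contribution of the core to the second term, we write
\be
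A[V_\xi]=A_0(p)+F(p), \qquad F(p)=\int\frac{d\nu(g)}{p+g} ,
\ee
where $\nu$ is a positive measure on $[0,g_0)$ of mass at most $a$. The function $A_0$ is analytic for
$|1+p|>1-g_0$, and $|A_0|\le2a/g_0$ for $|1+p|\ge1-g_0/2$. By monotone convergence,
$A[V]=A_0(0)+F(+0)$.

Since $S_k$ is the coefficient of $\xi^k$ in $e^{-A[V_\xi]}/(1-\xi)$, we have
\be
\label{cont}
S_k=\frac1{2\pi i}\oint(1+p)^k\,e^{-A_0(p)-F(p)}\,\frac{dp}{p} ,
\ee
where the contour surrounds the disc $|1+p|\le1-g_0$ and the segment $[-g_0,0]$. The circle $|1+p|=2$
gives $|S_k|\le2^{k+1}e^a$. This proves the bound in (\ref{L1}) for $k\le256(1+a)/g_0^2$. From now on
we may assume that $\delta\le g_0/2$.

\vskip 2mm
{\it Step 1. Choice of contour.} Let $R>0$ be the unique root of the equation
\be
kR=1+F(R), \qquad\text{and put}\quad \lambda\equiv kR\ge1 .
\ee
At $R_1=\delta/8\le1$ we have $kR_1=(1+a)/R_1\ge1+F(R_1)$, so that $8R\le\delta$. Write
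$p=se^{i\theta}$. We take a contour symmetric about the real axis, whose upper half consists of:
\begin{itemize}
\item $\mathcal C_1$, the arc $s=R/4$, $0\le\theta\le\pi/2$;
\item $\mathcal C_2$, the segment from $iR/4$ to $8iR$;
\item $\mathcal C_3$, the arc $s=8R$, $\pi/2\le\theta\le2\pi/3$;
\item $\mathcal C_4$, the ray $\theta=2\pi/3$, $8R\le s\le g_0/2$;
\item $\mathcal C_5$, the arc of the circle $|1+p|=q$ leading to $p=-1-q$, where
$q^2=1-g_0/2+g_0^2/4$.
\end{itemize}
On the whole contour $|A_0|\le2a/g_0$. The distance from $\mathcal C_5$ to $[-g_0,0]$ is positive and
depends only on $g_0$. So $\mathcal C_5$ contributes at most $Ce^{Ca}q^k\le Ce^{Ca-kg_0/8}$.

\vskip 2mm
{\it Step 2. Bounds on the integrand.} We have
$$
\re\frac1{p+g}=\frac{s\cos\theta+g}{|p+g|^2}, \qquad
\frac{s+g}2\le|p+g|\le s+g \quad\Big(|\theta|\le\frac{2\pi}3\Big).
$$
Introduce the nonincreasing function $D(s)=\frac12\int g\,(s+g)^{-2}\,d\nu=A[W_s]$. Then
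\begin{align*}
\re F(p)&\ge\tfrac12F(s)\cos\theta+D(s) &&(0\le\theta\le\pi/2),\\
\re F(p)&\ge4F(s)\cos\theta+D(s) &&(\pi/2\le\theta\le2\pi/3).
\end{align*}
Also $\ln|1+p|\le s\cos\theta+s^2/2$, while $F(s)\ge\lambda-1$ for $s\le R$ and $F(s)\le\lambda$ for
$s\ge R$. On the first three parts of the contour $ks^2/2\le32(1+a)$. On the fourth, $s\le1/4$ and
$2F(s)\le ks/4$. It follows that
\be
\label{bnd}
\big|(1+p)^ke^{-F(p)}\big|\le
\begin{cases}
Ce^{Ca}\exp[-\lambda|\cos\theta|/4-D(s)] & \text{on }\mathcal C_1,\mathcal C_2,\mathcal C_3,\\
\exp[-ks/8-D(s)] & \text{on }\mathcal C_4 .
\end{cases}
\ee

The integral of $|dp/p|$ over the first three parts is an absolute constant, and there
$D(s)\ge D(\delta)$. We split $\mathcal C_4$ at $s=\delta$ and use
$\int_x^\infty e^{-t}\,dt/t\le e^{-x}$ for $x\ge1$. Apart from the factor $e^{2a/g_0}$, its two pieces
contribute at most $e^{-\lambda-D(\delta)}$ and $e^{-k\delta/8}$. This proves (\ref{L1b}), and with it
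the bound in (\ref{L1}).

\vskip 2mm
{\it Step 3. Limit for finite action.} Let $k\to\infty$, so that $R\to0$, and substitute $p=Rw$.
Suppose that $F(+0)<\infty$. Then $\lambda\to\lambda_\infty=1+F(+0)$. Since $|p+g|\ge g/2$, we also
have $F(Rw)\to F(+0)$. By (\ref{bnd}), dominated convergence applies, and
$$
S_k\to e^{-A[V]}\,\frac1{2\pi i}\int e^{\lambda_\infty w}\,\frac{dw}{w}=e^{-A[V]} ,
$$
the integral being taken along a Hankel contour.

\vskip 2mm
{\it Step 4. Limit for infinite action.} If $F(+0)=\infty$, then $\lambda\to\infty$. By (\ref{bnd}),
all contributions vanish except possibly that of $\mathcal C_2$ and its mirror image. The integral
over $\mathcal C_2$ is
$$
\int_{i/4}^{8i}e^{\lambda h_k(w)}\,e^{-A_0(Rw)}\,\frac{dw}{w}, \qquad
\lambda h_k(w)=k\ln(1+Rw)-F(Rw),
$$
where $e^{\lambda h_k}$ is bounded on the segment uniformly in $k$. We have
$$
h_k'(w)=\frac1{1+Rw}+\frac R\lambda\int\frac{d\nu(g)}{(Rw+g)^2} .
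$$
In the domain $1/8<|w|<16$, $|\arg w|<2\pi/3$, one has $|Rw+g|\ge(R+g)/16$. So the modulus of the
second term is at most $256F(R)/\lambda\le256$, and $h_k'$ is uniformly bounded for large $k$.
Besides, $h_k'(1)\ge1/2$.

By the Montel theorem, any subsequence contains a further one along which $h_k'$ converges locally
uniformly to an analytic function that is not identically zero. This function has finitely many zeros
on the segment. Intervals of total length $\varepsilon$ around them contribute $O(\varepsilon)$. On
the rest, $1/h_k'$ and its derivative are bounded for large $k$, and one integration by parts gives
$O(1/\lambda)$. As $\varepsilon$ and the subsequence are arbitrary, $S_k\to0$. Lemma 1 is proved.

\section{Appendix. Barrier penetration}

Here we prove Lemma 2. We sum over the pair that comes within the distance $\ell$ and over the time
interval in which it does so, and we drop $W\ge0$ for all other pairs and intervals. Let $\tau$ be the
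length of the interval. The bridge measure of the pair factorizes into those of its center and of its
relative coordinate $\br(t)$. All the other variables give a factor $e^{CN^2}$. So it is enough to
estimate the relative bridge uniformly in its end points.

By time reversal, at the cost of a factor $2$, we may assume that the ball $r\le\ell$ is reached in
the first half of the interval. On $[0,3\tau/4]$, the bridge measure is at most a constant times the
Wiener measure with the generator $\nabla^2/m$. By the strong Markov property, it remains to bound
$$
{\bf E}_\bx\exp\Big[-\int_0^{\tau/4}W(r(t))\,dt\Big] \qquad (|\bx|\le\ell).
$$

Suppose first that the path leaves the ball $r<2\ell$ before the time $\tau/4$. After reaching the
sphere $r=3\ell/2$, it has to exit a ball of radius $\ell/2$ around the point of arrival, and in this
ball $W\ge\kappa\ell^\alpha$. The Laplace transform of the exit time bounds the contribution of such
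paths by $y/\sinh y$, with $y=(\ell/2)\sqrt{m\kappa\ell^\alpha}$. This gives the first term in
(\ref{L2}).

The other paths contribute at most ${\bf E}_\bx\exp[-\kappa\int_0^{\tau/4}r^\alpha\,dt]$. Brownian
scaling turns this into the same expression with $\kappa=1$, a rescaled starting point, and the
duration $\kappa^{2/(\alpha+2)}\tau/4$. Now
$$
\sup_\bx\,{\bf E}_\bx\exp\Big[-\int_0^1r^\alpha\,dt\Big]<1 .
$$
This is evident for $\alpha=0$. For $\alpha>0$, the expectation is continuous in $\bx$, is smaller
than one, and vanishes at infinity. The Markov property then gives exponential decay with the
duration, which is the second term in (\ref{L2}).

\end{document}
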